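\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\GL{\mathbf{GL}}
\newcommand\st{\operatorname{St}}
\newcommand\bc{\operatorname{bc}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Sc{\mathcal S}
\newcommand\Fc{\mathcal F}
\newcommand\m{\mathfrak m}
\newcommand\rr{\mathbf r}
\newcommand\dd{\mathbf d}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Growth and integrability of local unitary periods}
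\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a separable quadratic extension of nonarchimedean local fields, and let $\pi$ be the base change to $\mathbf{GL}_n(E)$ of an irreducible representation $\pi'$ of $\mathbf{GL}_n(F)$. We show that the relative matrix coefficients attached to any nonzero unitary period of $\pi$ have the same exponential rate of growth, in every direction, as the matrix coefficients of $\pi'$. For each $0<p\le\infty$, the former are $L^p$ if and only if the latter are. This gives the exact decay of all relative discrete series of the space of Hermitian matrices.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F$ be a nonarchimedean local field of any characteristic, and let $E$ be a separable quadratic extension of $F$ with Galois involution $\sigma$. The group $G=\GL_n(E)$ acts on the space $X$ of nondegenerate Hermitian matrices. The orbits are the symmetric spaces $H\backslash G$, where $H$ is a unitary group. A nonzero $H$-invariant linear form on an irreducible representation $\pi$ realizes $\pi$ as a space of functions on $X$, the relative matrix coefficients. The subject of this paper is the size of these functions at infinity.

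Smith \cite{Smi} proved that they are square integrable when $\pi=\tau\times{}^\sigma\tau$ is induced from a discrete series representation $\tau\ncong{}^\sigma\tau$. He assumed that $H$ is quasi-split and that $F$ has characteristic zero and odd residual characteristic. Beuzart-Plessis \cite{BP} obtained the Plancherel formula of $X$ in characteristic zero, confirming a case of a conjecture of Sakellaridis and Venkatesh \cite{SV}. In particular, the relative discrete series are the base changes of the discrete series of $\GL_n(F)$. His proof compares local trace formulas and relies on the work of Jacquet and of Feigon, Lapid and Offen \cite{FLO}. Explicit asymptotics are known for spherical functions when $E/F$ is unramified \cite{Hir}, and for Eisenstein integrals with parameter in general position \cite{CD}.

We prove that base change preserves not just square integrability, but the whole rate of growth, for every irreducible representation and every period. The group $T$ of invertible diagonal matrices over $F$ lies both in $X$ and in $\GL_n(F)$, so functions on the two spaces can be compared on $T$. Put $\ell(t)=1+\max_{i,j}|\operatorname{val}_F(t_i/t_j)|$. Given two sets $\mathcal A$, $\mathcal B$ of functions on $T$, write $\mathcal A\prec_d\mathcal B$ if for each $f\in\mathcal A$ there are $c>0$ and finitely many $f_i\in\mathcal B$, $x_i\in T$ such that
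\[
|f(t)|\le c\,\ell(t)^d\sum_i|f_i(x_it)|\qquad\text{for all }t\in T.
\]
Our main result is the following.

\begin{thm*}[Theorem \ref{thm-main}]
Let $\pi'$ be an irreducible representation of $\GL_n(F)$, and fix any embedding of $\pi=\bc(\pi')$ in $C^\infty(X)$. Let $\mathcal R$ be the image of $\pi$, and let $\mathcal C$ be the set of matrix coefficients of $\pi'$.
\begin{enumerate}
\item On $T$ we have $\mathcal R\prec_d\mathcal C$ and $\mathcal C\prec_d\mathcal R$ for some $d\ge0$. If $\pi'$ is essentially square integrable, then this holds with $d=0$.
\item Suppose that $\pi'$ has unitary central character, and let $0<p\le\infty$. Modulo the centre, the functions in $\mathcal R$ are $L^p$ (respectively, compactly supported) on $X$ if and only if those in $\mathcal C$ are $L^p$ (respectively, compactly supported) on $\GL_n(F)$.
\end{enumerate}
\end{thm*}

Every irreducible subrepresentation of $C^\infty(X)$ is a base change, so the theorem covers all of them. The common rate of growth is computed in Proposition \ref{prop-rate}, and the range of $p$ in Corollary \ref{cor-range}. For the representations studied by Smith we obtain the sharp form of his theorem.

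\begin{cor*}[Corollary \ref{cor-smith}]
Let $\tau=\st(m,\rho)$, where $m\ge2$ and $\rho\ncong{}^\sigma\rho$ is a unitary supercuspidal representation of $\GL_r(E)$. The nonzero relative matrix coefficients of $\tau\times{}^\sigma\tau$ are $L^p$ modulo the centre if and only if
\[
p>\frac{4r}{2r+1}.
\]
\end{cor*}

\begin{rmk}
In characteristic zero, the classification of the representations that occur for $p=2$ is the result of \cite{BP} quoted above. We do not use it. The only fact about distinction that we take from global methods is that distinguished supercuspidal representations are Galois invariant. Thus we also get a new proof of that classification, valid in every characteristic. The factor $\ell(t)^d$ cannot be removed in general (Remark \ref{rmk-log}). Outside the discrete series we do not determine the least possible $d$.
\end{rmk}

The upper bound comes, as in \cite{Smi}, from discarding those parts of the Jacquet modules that cannot be distinguished. The main work is the lower bound: we must show that no period vanishes on the dominant exponents. We prove this for a class of exponents that we call laminar, and then show that in each direction some laminar exponent is dominant.

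The paper is organized as follows. Section \ref{sec-notation} contains notation. In Section \ref{sec-exp} we express growth and integrability in terms of exponents. In Section \ref{sec-orbits} we study the orbits of a maximal parabolic subgroup on $X$. The main results are proved in Section \ref{sec-main}, using four combinatorial lemmas that are postponed to Section \ref{sec-technical}.

\section{Notation and preliminaries}\label{sec-notation}
Let $\varpi$ be a uniformizer of $F$, let $q=|\varpi|_F^{-1}$, and let $\N=\{0,1,2,\dots\}$. Write $G_n=\GL_n(E)$, $G_n'=\GL_n(F)$ and $g^*={}^t\sigma(g)$. A composition $\alpha$ of $n$, in which we allow zero parts, determines a block upper-triangular parabolic subgroup $P_\alpha=M_\alpha N_\alpha$. We denote its normalized Jacquet functor by $\rr_\alpha$, and normalized induction by $\times$. Let $B\subset G_n$ be the upper-triangular Borel subgroup and let $K=\GL_n(\mathcal O_E)$. The symbol $J$ denotes a principal congruence subgroup of $K$. Representations are smooth and complex, $\wt\tau$ is the contragredient of $\tau$, and $\nu=|\det|$ over either field.

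\subsection{Induced representations and multisegments}\label{sec-seg}
An \emph{alphabet} is a set of \emph{letters} with a free action $c\mapsto\nu^jc$ of $\Z$, whose orbits are called \emph{lines}. Each letter has a degree $\deg c\ge1$, which is constant on lines, and an exponent $e(c)\in\mathbb R$, with $e(\nu c)=e(c)+1$. The irreducible supercuspidal representations of the groups $G_r$ form an alphabet: $\deg\rho=r$, and $\nu^{-e(\rho)}\rho$ is unitary. The same holds for the groups $G_r'$.

A \emph{segment} is a nonempty finite interval $[a,b]$ in a line, once the line is identified with $\Z$. Its \emph{upper parts} are the intervals $[c,b]\subset[a,b]$, its \emph{lower parts} are the intervals $[a,c]\subset[a,b]$, and parts may be empty. For segments on the same line, put
\begin{align*}
[a,b]\le[a',b']&\quad\text{if }a\le a'\text{ and }b\le b',\\
[a,b]\Subset[a',b']&\quad\text{if }a'<a\text{ and }b<b'.
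\end{align*}
Two segments on a line are related by one of $\le$, $\ge$, $\Subset$, $\Supset$. A \emph{multisegment} $\m$ is a finite formal sum of segments, its \emph{members}. Its \emph{support} is the multiset of their letters.

We recall some facts from \cite{BZ77} and \cite[\S9]{Zel}, valid over either field. A segment $\Delta$ of supercuspidal representations gives an essentially square integrable representation $\st(\Delta)$. We write $\st(m,\rho)$ when $\Delta=\{\nu^{(1-m)/2}\rho,\dots,\nu^{(m-1)/2}\rho\}$. Number the members of $\m$ so that $\Delta_j<\Delta_i$ implies $j<i$. Then
\[
I(\m)=\st(\Delta_1)\times\dots\times\st(\Delta_h)
\]
is independent of the numbering and has a unique irreducible subrepresentation $L(\m)$. The map $\m\mapsto L(\m)$ is the Langlands classification. The product $I(\m)$ is irreducible if, of any two members on the same line, one contains the other.

A \emph{distribution} of $\m$ of type $\alpha=(n_1,\dots,n_l)$ cuts each member $\Delta$, from top to bottom, into possibly empty intervals $\Delta^{(1)},\dots,\Delta^{(l)}$, so that $\sum_\Delta\Delta^{(i)}$ has total degree $n_i$.

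\begin{lem}[The Geometric Lemma]\label{lem-geom}
The module $\rr_\alpha I(\m)$ has a filtration indexed by the distributions of type $\alpha$. The $i$-th tensor factor of the graded piece attached to a distribution is the product of the $\st(\Delta^{(i)})$.
\end{lem}

The support of an irreducible representation means its supercuspidal support. For a sequence $\dd=(d_1,\dots,d_l)$ of supports of degrees $n_1,\dots,n_l$, let $\rr_\dd\tau$ be the direct summand of $\rr_\alpha\tau$ whose irreducible subquotients have these supports.

\subsection{Base change}\label{sec-bc}
The Galois orbits of supercuspidal representations over $E$ form a third alphabet, the degree of an orbit being the sum of the degrees of its elements. If $\rho\ncong{}^\sigma\rho$, then $\rho$ and ${}^\sigma\rho$ lie on different lines, since they have the same exponent. A segment $\Delta$ of orbits therefore stands either for a segment $\Gamma={}^\sigma\Gamma$ over $E$, or for a sum $\Gamma+{}^\sigma\Gamma$ of segments on two different lines. Accordingly we put
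\[
D(\Delta)=\st(\Gamma)\qquad\text{or}\qquad D(\Delta)=\st(\Gamma)\times\st({}^\sigma\Gamma).
\]
In this way we identify multisegments of orbits with Galois invariant multisegments over $E$.

Base change is defined by restricting Langlands parameters \cite{HT,Hen,LRS}; in characteristic zero it is the map of \cite{AC}. It commutes with contragredients and composes central characters with the norm. By Clifford theory, it induces a surjection from supercuspidal representations over $F$ to Galois orbits, which respects $\nu$, degrees and exponents. We have $\bc(L(\m'))=L(\m)$, where $\m$ is the image of $\m'$ under this map. In particular, every Galois invariant irreducible representation is a base change.

\subsection{Periods and relative matrix coefficients}
The group $G_n$ acts on $X=X_n=\{x\in G_n:x^*=x\}$ by $x\cdot g=g^*xg$. It preserves a measure on $X$, and acts on $\Sc_n=C_c^\infty(X_n)$ by translation.

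\begin{defn}
A \emph{period} of an irreducible representation $\tau$ of $G_n$ is a nonzero $G_n$-map $\Lambda:\Sc_n\to\tau$.
\end{defn}

The formula
\[
\int_Xf(x)\varphi_v(x)\,dx=\langle\Lambda f,v\rangle\qquad(f\in\Sc_n,\ v\in\wt\tau)
\]
identifies periods of $\tau$ with embeddings $v\mapsto\varphi_v$ of $\pi=\wt\tau$ in $C^\infty(X)$. For example, a nonzero linear form $\lambda$ on $\pi$ that is invariant under the unitary group of $x$ gives the embedding $\varphi_v(x\cdot g)=\langle\lambda,\pi(g)v\rangle$, extended by zero outside $x\cdot G_n$.

\section{Exponents and integrability}\label{sec-exp}
This section adapts the theory of constant terms of Kato--Takano \cite{KT08,KT10}, Lagier \cite{Lag} and Delorme \cite{Del}. We include proofs because we need arbitrary $p$ and arbitrary characteristic.

\subsection{Periods of Jacquet modules}
Let $W_i\subset E^n$ be the span of the first $i$ basis vectors. For $\alpha=(n_1,\dots,n_l)$, let $X_\alpha^\circ$ be the set of forms that are nondegenerate on every $W_{n_1+\dots+n_i}$. It is open and $P_\alpha$-stable. By orthogonalization,
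\begin{equation}\label{eq-open}
(X_{n_1}\times\dots\times X_{n_l})\times N_\alpha\longrightarrow X_\alpha^\circ,\qquad(x,u)\mapsto x\cdot u,
\end{equation}
is a homeomorphism. Integrating over $N_\alpha$, and multiplying by powers of the functions $|\det x_i|$ to remove the modular character, we get
\[
\rr_\alpha C_c^\infty(X_\alpha^\circ)\cong\Sc_{n_1}\otimes\dots\otimes\Sc_{n_l}.
\]

Let $\Lambda$ be a period of $\tau$. Let $V_\alpha\subset\rr_\alpha\tau$ be the image of $C_c^\infty(X_\alpha^\circ)$, and put $V_\dd=V_\alpha\cap\rr_\dd\tau$. We say that $\Lambda$ \emph{sees} $\dd$ if $V_\dd\ne0$.

\begin{lem}\label{lem-trans}
\begin{enumerate}
\item If $\Lambda$ sees $\dd$, then it sees every sequence obtained from $\dd$ by adding consecutive terms together.
\item Let $\tau_1\otimes\dots\otimes\tau_l$ be an irreducible quotient of $V_\alpha$. Then each $\tau_i$ has a period. If, for each $i$, every period of $\tau_i$ sees $\dd_i$, then $\Lambda$ sees the concatenation $(\dd_1,\dots,\dd_l)$.
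\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=(\beta_1,\dots,\beta_l)$ be a refinement of $\alpha$. Under \eqref{eq-open}, the set $X_\beta^\circ$ corresponds to $\prod X_{\beta_i}^\circ\times N_\alpha$. Hence $V_\beta$ is the image of $\bigotimes C_c^\infty(X^\circ_{\beta_i})$ in $\rr_\beta V_\alpha$. This gives (1).

For (2), start from the nonzero map $\bigotimes\Sc_{n_i}\to\bigotimes\tau_i$. Fixing suitable test functions and linear forms in all factors but the first, we obtain a period of $\tau_1$. This period sees $\dd_1$. So the map stays nonzero when we replace $\Sc_{n_1}$ by $C_c^\infty(X^\circ_{\beta_1})$ and project $\tau_1$ to $\rr_{\dd_1}\tau_1$, where $\beta_1$ is the sequence of degrees of $\dd_1$. Now repeat the argument in each of the other factors.
\end{proof}

\subsection{Growth along the diagonal}
For $1\le i<n$, let $s_i=\diag(\varpi1_i,1_{n-i})$, and let $\epsilon_i$ be the $i$-th basis vector of $\N^{n-1}$. For $k\in\N^{n-1}$, put
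\[
s^k=\prod_is_i^{k_i},\qquad\delta(k)=\delta_B(s^k)=q^{-2\sum_ik_ii(n-i)},
\]
and let $M_{\alpha(k)}$ be the centralizer of $s^k$. Note that $x\cdot s^{-k}=xs^{-2k}$ for $x\in T$.

To a period $\Lambda$ of $\tau$ we attach the span $\Fc_\Lambda$ of the functions $k\mapsto\varphi_v(xs^{-2k})$, with $x\in T$ and $v\in\wt\tau$, and the operators
\[
A_\Lambda(k)=\delta(k)^{1/2}s^k\quad\text{on }V_{\alpha(k)}.
\]
To an irreducible representation $\tau'$ of $G_n'$ we attach the span $\Fc_{\tau'}$ of the functions $k\mapsto c(s^{-2k})$, with $c$ a matrix coefficient of $\wt\tau'$, and the operators
\[
A_{\tau'}(k)=\delta(k)^{1/2}s^{2k}\quad\text{on }\rr_{\alpha(k)}\tau'.
\]
These operators are endomorphisms of modules of finite length. Let $R_\Lambda(k)$ and $R_{\tau'}(k)$ be their spectral radii, taken to be $0$ on the zero module. We omit the subscript in statements that hold in both cases.

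\begin{lem}\label{lem-growth}
There is a finite set $\Sigma\subset\C^{n-1}$ with the following properties, where $0^0=1$.
\begin{enumerate}
\item The space $\Fc$ contains $k\mapsto z^k$ for every $z\in\Sigma$. Every element of $\Fc$ is a linear combination of functions
\[
k\mapsto\prod_i\binom{k_i}{j_i}z_i^{k_i-j_i}\qquad(z\in\Sigma,\ j\in\N^{n-1}),
\]
a factor being zero if $k_i<j_i$. Whenever $z_i\ne0$, the integer $j_i$ is less than the multiplicity of $z_i$ in the minimal polynomial of $A(\epsilon_i)$.
\item We have $R(k)=\max_{z\in\Sigma}|z^k|$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two results of Casselman \cite[\S\S4.1--4.2]{Cas}. First, if $e_J$ is the projector onto $J$-fixed vectors, then $k\mapsto e_J\tau(s^k)e_J$ is multiplicative. Second, write $N=N_{\alpha(k)}$. There is a nondegenerate invariant pairing between the normalized Jacquet modules $\tau_N$ and $\wt\tau_{\bar N}$ such that
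\begin{equation}\label{eq-cass}
\langle\tau(s^{hk})u,v\rangle=\delta(k)^{h/2}\langle s^{hk}u_N,v_{\bar N}\rangle\qquad\text{for }h\gg0.
\end{equation}

We treat $\Fc_\Lambda$. For $x\in T$, the set $x\cdot(J\cap B)$ is open in $X$, by \eqref{eq-open} and the openness of the norm map. Let $f_{x,J}$ be its characteristic function divided by its volume. Since $s^k(J\cap B)s^{-k}\subset J$, we have
\begin{equation}\label{eq-smooth}
\varphi_v(x\cdot s^{-k})=\langle\tau(s^k)\Lambda f_{x,J},v\rangle\qquad(v\in\wt\tau^J,\ k\in\N^{n-1}).
\end{equation}
The space $\Fc_\Lambda$ is stable under shifts. By \eqref{eq-smooth} and admissibility, the shifts of each element span a finite-dimensional space. Let $\Sigma$ be the set of joint eigenvalues of the shifts. The corresponding eigenfunctions and generalized eigenfunctions have the form given in (1).

The $T$-translates of $f_{x,J}$ are supported in every $X_\alpha^\circ$. So by \eqref{eq-cass}, if all variables but $k_i$ are fixed, an element of $\Fc_\Lambda$ satisfies for large $k_i$ the recurrence given by the minimal polynomial of $A(\epsilon_i)$. This proves (1) and the finiteness of $\Sigma$.

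For $k=0$, both sides of (2) equal $1$. For $k\neq 0$, part (1) gives
\[
\max_{z\in\Sigma}|z^k|=\max_{f\in\Fc}\ \limsup_{h\to\infty}|f(hk)|^{1/h},
\]
which is at most $R(k)$ by \eqref{eq-cass} and \eqref{eq-smooth}. Conversely, let $\zeta$ be an eigenvalue of $A(k)$. Then $V_{\alpha(k)}$ has an irreducible quotient on which $A(k)$ acts by $\zeta$. Choose $v$ so that $v_{\bar N}$ restricts on $V_{\alpha(k)}$ to a nonzero linear form that factors through this quotient. The distribution $f\mapsto\langle(\Lambda f)_N,v_{\bar N}\rangle$ on $X^\circ_{\alpha(k)}$ is nonzero. It is invariant under $N$ and under an open subgroup of $M_{\alpha(k)}$, so it is given by a locally constant function $\psi$. As Hermitian forms are diagonalizable, we may translate $v$ by $M_{\alpha(k)}$ and assume that $\psi(x)\ne0$ for some $x\in T$. Taking $J$ small, we get $\varphi_v(x\cdot s^{-hk})=\zeta^h\psi(x)$ for $h\gg0$. This proves (2).

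For $\Fc_{\tau'}$ the same argument applies, with Casselman's results for $G_n'$ and without the need for \eqref{eq-smooth}.
\end{proof}

\subsection{An $L^p$ form of the Relative Casselman's Criterion}

\begin{prop}\label{prop-crit}
Assume that $\tau$ has unitary central character. Modulo the centre, the functions $\varphi_v$ are
\begin{enumerate}
\item all in $L^p$, where $0<p<\infty$, if and only if $R(\epsilon_i)^p<\delta(\epsilon_i)$ for all $i$;
\item all compactly supported if and only if $R(\epsilon_i)=0$ for all $i$;
\item all bounded if and only if $\Fc$ consists of bounded functions.
\end{enumerate}
The same statements hold for the matrix coefficients of $\wt\tau'$.
\end{prop}

\begin{proof}
There is a compact set $C\subset G_n$ such that $X=T\cdot C$ (\textit{cf.}~\cite{BO,DS}). Indeed, given $x\in X$, choose a primitive $u\in\mathcal O_E^n$ that maximizes $|x(u,u)|$. The trace form of $E/F$ is nondegenerate, so polarization bounds $x(u,u')/x(u,u)$, for $u'\in\mathcal O_E^n$, by a constant that depends only on $E/F$. Hence $u$ can be split off by a bounded change of basis, and we conclude by induction. After enlarging $C$, the space $X$ is covered modulo the centre by the sets $x\cdot s^{-k}C$, where $k\in\N^{n-1}$ and $x$ runs over a finite subset of $T$.

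Fix $x\in T$ and put $Y_k(J)=x\cdot s^{-k}(J\cap B)$, allowing also $J=K$. By \eqref{eq-open}, $Y_k(J)\cdot s^k$ is a disjoint union of $\delta(k)^{-1}$ translates of $Y_0(J)$. The sets $Y_k(K)$ are disjoint and go to infinity modulo the centre, as one sees from the leading principal minors. If $J$ is small, then $x\cdot J\subset Y_0(K)$. Conjugation by $s^{-k}$ contracts lower-triangular matrices and conjugation by $s^k$ contracts $K\cap B$, so the Iwahori factorization of $J$ gives
\[
Y_k(J)\subset x\cdot s^{-k}J\subset Y_k(K).
\]
The $C$-translates of a given $\varphi_v$ are finite in number, and so are fixed by a common $J$. It follows that the $\varphi_v$ are all in $L^p$ if and only if $\sum_k|f(k)|^p\delta(k)^{-1}<\infty$ for all $f\in\Fc$. Likewise they are compactly supported, or bounded, if and only if the elements of $\Fc$ are. Now apply Lemma \ref{lem-growth}. For $\tau'$, use the Cartan decomposition of $G_n'$, in which the double coset of $s^{-2k}$ has volume comparable to $\delta(k)^{-1}$.
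\end{proof}

\section{Hermitian matrices and parabolic subgroups}\label{sec-orbits}
\subsection{The orbits of a maximal parabolic subgroup}
Let $Z\subset X_{2j}$ be the closed set of matrices $\left(\begin{smallmatrix}0&y\\y^*&z\end{smallmatrix}\right)$, with $y\in G_j$ and $z=z^*$. The group $N_{(j,j)}$ acts transitively, by translations, on the variable $z$. The substitution $z\mapsto g^*zg$ has modulus $|\det g|_E^j$. Hence the map $f\mapsto|\det y|_E^{-j/2}\int f(y,z)\,dz$ gives an isomorphism
\begin{equation}\label{eq-closed}
\rr_{(j,j)}C_c^\infty(Z)\cong\mathcal G_j,
\end{equation}
where $\mathcal G_j$ is $C_c^\infty(G_j)$ with the action $((g_1,g_2)f)(y)=f(g_1^*yg_2)$. By the theorem of Gel'fand and Kazhdan \cite[Theorem 7.3]{BZ76}, $\wt\xi$ is equivalent to $g\mapsto\xi({}^tg^{-1})$ for every irreducible $\xi$. So the irreducible quotients of $\mathcal G_j$ are exactly the representations ${}^\sigma\xi\otimes\xi$.

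The orbits that appear in the next proof are also used in \cite[\S6]{FLO}. The additional point is that the contribution of a non-open orbit can be detected on the open orbits of a different parabolic subgroup.

\begin{lem}\label{lem-key}
Let $\Lambda$ be a period of $\tau$, and let $Q$ be a nonzero quotient of $\rr_{(a,b)}\tau$. There is an integer $0\le j\le\min(a,b)$ such that the map
\[
C_c^\infty\big(X^\circ_{(a-j,2j,b-j)}\big)\longrightarrow\rr_{(a-j,j,j,b-j)}Q
\]
induced by $\Lambda$ is nonzero, and its image is a quotient of $\Sc_{a-j}\otimes\mathcal G_j\otimes\Sc_{b-j}$. In particular, this image has an irreducible quotient
\begin{equation}\label{eq-overlap}
\tau_1\otimes{}^\sigma\xi\otimes\xi\otimes\tau_2
\end{equation}
in which $\tau_1$ and $\tau_2$ have periods. If $j=0$, then $V_{(a,b)}\to Q$ is nonzero.
\end{lem}

\begin{proof}
Let $Z_j$ be the set of $x\in X$ for which the radical $R_x$ of $x|_{W_a}$ has dimension $j$. The sets $U_j=Z_0\cup\dots\cup Z_j$ are open and $P_{(a,b)}$-stable. The map $\Sc_n\to Q$ is surjective. Let $j$ be the least integer for which it is nonzero on $C_c^\infty(U_j)$. It then induces a nonzero map $\rr_{(a,b)}C_c^\infty(Z_j)\to Q$. Put $\beta=(a-j,2j,b-j)$ and $\beta'=(a-j,j,j,b-j)$.

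The map $x\mapsto(R_x,R_x^\perp/W_a)$ is equivariant from $Z_j$ to
\[
\operatorname{Gr}_j(W_a)\times\operatorname{Gr}_{b-j}(E^n/W_a).
\]
This is the quotient of $M_{(a,b)}$ by its lower-triangular parabolic subgroup $\bar P'$ of type $\beta'$, and $N_{(a,b)}$ acts trivially on it. Therefore $\rr_{(a,b)}C_c^\infty(Z_j)$ is induced from $\bar P'$. By Bernstein's second adjointness theorem \cite{Ber,BK}, a map to $Q$ from a representation induced from $\bar P'$ is determined by the map it induces from the sections supported on the open cell to $\rr_{\beta'}Q$.

The open cell is given by the conditions $R_x\cap W_{a-j}=0$ and $R_x^\perp\cap W_{a+j}=W_a$. The first says that $W_{a-j}$ is nondegenerate. The second says that $R_x$ is in perfect duality with $W_{a+j}/W_a$, that is, that $W_{a+j}$ is nondegenerate. So the preimage of the open cell is $Z_j\cap X_\beta^\circ$, and $C_c^\infty(Z_j\cap X_\beta^\circ)$ has nonzero image in $\rr_{\beta'}Q$.

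Finally, $X_\beta^\circ\subset U_j$. Hence the map in the statement factors through restriction to the closed subset $Z_j\cap X^\circ_\beta$, and it is nonzero. Under \eqref{eq-open}, this subset is $X_{a-j}\times Z\times X_{b-j}\times N_\beta$. The description of the image now follows from \eqref{eq-closed}.
\end{proof}

\begin{cor}\label{cor-cut}
Let $\m_1$ and $\m_2$ be multisegments over $E$, of degrees $a$ and $b$. Suppose that there are no members $\Delta_i$ of $\m_i$ with $\Delta_2\le\Delta_1$ or $\Delta_2\le{}^\sigma\Delta_1$. Then, for every period of $L(\m_1+\m_2)$, the representation $L(\m_1)\otimes L(\m_2)$ is a quotient of $V_{(a,b)}$.
\end{cor}

\begin{proof}
The product $L(\m_1)\times L(\m_2)$ embeds in $I(\m_1+\m_2)$, so it contains $L(\m_1+\m_2)$. By Frobenius reciprocity we may take $Q=L(\m_1)\otimes L(\m_2)$ in Lemma \ref{lem-key}. By Lemma \ref{lem-geom}, the support of $\xi$ in \eqref{eq-overlap} is a sum of lower parts of the members of ${}^\sigma\m_1$, and also a sum of upper parts of the members of $\m_2$. Lemma \ref{lem-overlap} forces $j=0$.
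\end{proof}

\subsection{Galois invariance}
In characteristic zero the next result is proved in \cite{FLO}; see \cite{Zou} for odd residual characteristic. The global argument below is the standard one (\textit{cf.}~\cite{HLR,HM,GL}).

\begin{prop}\label{prop-gal}
If $\tau$ has a period, then $\tau\cong{}^\sigma\tau$.
\end{prop}

\begin{proof}
First let $\tau$ be supercuspidal. In characteristic zero, an essentially square integrable representation distinguished by a unitary group is Galois invariant \cite[Corollary 13.5]{FLO}.

In positive characteristic, realize $E/F$ as the completion at a place $v_0$ of a separable quadratic extension $\mathsf E/\mathsf F$ of global fields. Let $\mathbb A$ be the adele ring of $\mathsf F$, and let $\mathbf G=R_{\mathsf E/\mathsf F}\GL_n$. The period is nonzero on the orbit of some diagonal matrix over $\mathsf F$; let $\mathbf H$ be its unitary group. Thus $C_c^\infty(\mathbf H(F)\backslash G_n)$ has a nonzero part in the Bernstein component of $\tau$. We can therefore choose $f_{v_0}\in C_c^\infty(G_n)$ in that component with $\int_{\mathbf H(F)}f_{v_0}\ne0$. At the other places let $f_v$ be the characteristic function of a compact open subgroup. The series $P(g)=\sum_{\gamma\in\mathbf G(\mathsf F)}f(\gamma g)$, where $f=\otimes f_v$, is cuspidal, and
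\[
\int_{\mathbf H(\mathsf F)\backslash\mathbf H(\mathbb A)}P(h)\,dh=\sum_{\gamma\in\mathbf G(\mathsf F)/\mathbf H(\mathsf F)}\int_{\mathbf H(\mathbb A)}f(\gamma h)\,dh.
\]
The sum is finite. After shrinking the subgroup at one place, only the term $\gamma=1$ remains, and it is nonzero. Summing the translates of $P$ by the powers of a central idele of large degree does not change $P$ on $\mathbf H(\mathbb A)$. The result is a finite sum of vectors in irreducible cuspidal representations, each vector being compactly supported modulo the centre. So some cuspidal $\Pi$ has a nonzero $\mathbf H$-period, and $\Pi_{v_0}$ is an unramified twist of $\tau$. At split places $\Pi_v$ is distinguished, hence Galois invariant by the theorem of Gel'fand and Kazhdan. At inert places, unramified representations are Galois invariant. Strong multiplicity one gives $\Pi\cong{}^\sigma\Pi$, and so $\tau\cong{}^\sigma\tau$.

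If $\tau$ is not supercuspidal, then \eqref{eq-overlap} and induction on $n$ show that its support is Galois stable. Write $\tau=L(\m)$, and choose a member $\Delta$ whose letters have the least mean exponent. Let $\m_1$ consist of all members equal to $\Delta$ or ${}^\sigma\Delta$. If $\m=\m_1$, then $\m$ is Galois invariant because its support is. Otherwise $L(\m_1)$ and $L(\m-\m_1)$ have periods by Corollary \ref{cor-cut}, and we conclude by induction.
\end{proof}

\section{The size of relative matrix coefficients}\label{sec-main}
\subsection{Laminar arrangements}\label{sec-arr}
Let $\m$ be a multisegment of degree $n$ in any alphabet. An \emph{arrangement} of $\m$ is a total ordering of the disjoint union of its members in which each member is listed from top to bottom. Its \emph{word} is the resulting sequence of letters $(c_1,\dots,c_l)$. We write $w_\Delta$ for the word of a single segment $\Delta$.

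\begin{defn}\label{defn-laminar}
An arrangement is \emph{laminar} if any two members $\Delta$, $\Delta'$ on the same line satisfy the following conditions.
\begin{enumerate}
\item[(a)] If $\Delta<\Delta'$, then all of $\Delta$ comes before all of $\Delta'$. If $\Delta=\Delta'$, then one of the two comes entirely before the other.
\item[(b)] If $\Delta'\Subset\Delta$, then no letter of $\Delta'$ comes between two letters of $\Delta$.
\end{enumerate}
Two laminar arrangements are \emph{adjacent} if one is obtained from the other by moving a letter $c$ past a neighbouring block $\Gamma$ of consecutive letters. Here $\Gamma$ must be either a single letter on another line, or a whole member such that $\Delta\Subset\Gamma$, where $\Delta$ is the member to which $c$ belongs.
\end{defn}

Let $k\in\N^{n-1}$. An arrangement is \emph{$k$-compatible} if $(\deg c_1,\dots,\deg c_l)$ refines $\alpha(k)$. In that case $s^k$ is a scalar $\varpi^{y_i}$ on the $i$-th block, with $y_1\ge\dots\ge y_l$. The \emph{cost} of the arrangement is
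\begin{equation}\label{eq-cost}
\sum_iy_i\deg(c_i)\,e(c_i).
\end{equation}
Let $\gamma_\m(k)$ be the least cost of a $k$-compatible arrangement, or $+\infty$ if there is none.

\subsection{Computing the exponents seen by a period}
In this subsection the letters are Galois orbits. A letter is in particular a support over $E$, so it makes sense to say that a period sees a word.

\begin{lem}\label{lem-iso}
Let $\Delta$ be a segment and $m\ge1$. Every period $\Lambda$ of the $m$-fold product $\tau=D(\Delta)\times\dots\times D(\Delta)$ sees $(w_\Delta,\dots,w_\Delta)$.
\end{lem}

\begin{proof}
Let $m=1$ and $\Delta=[u,v]$, where we may assume $u<v$. By Lemma \ref{lem-geom}, $Q=D([v,v])\otimes D([u,v-1])$ is a direct summand of a Jacquet module of $\tau$. Its two factors have disjoint Galois stable supports, so $j=0$ in Lemma \ref{lem-key}. We conclude by Lemma \ref{lem-trans}(2) and induction on the length of $\Delta$.

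Now let $m\ge2$. Let $\Gamma$ be as in Section \ref{sec-bc}, and let $a$ be its degree. If a sum of upper parts of copies of $\Gamma$ contains the top and the bottom letter equally often, then it consists of whole copies. Hence every irreducible subquotient of $\rr_{(i\Delta,(m-i)\Delta)}\tau$ is equivalent to $L(i\Delta)\otimes L((m-i)\Delta)$. By Lemma \ref{lem-trans}(2) and induction on $m$, it suffices to show that $\Lambda$ sees $(i\Delta,(m-i)\Delta)$ for some $0<i<m$.

Apply Lemma \ref{lem-key} to the summand $Q$ of $\rr_{(a,n-a)}\tau$ whose first support is $\Gamma$. By the same observation, its irreducible subquotients have the form $\st(\Gamma)\otimes\tau''$, where $\tau''$ is a product of copies of $\st(\Gamma)$ and $\st({}^\sigma\Gamma)$.

If $j=0$, then $\st(\Gamma)$ has a period. So $\Gamma$ is Galois invariant, and we may take $i=1$. Suppose that $j>0$. In \eqref{eq-overlap}, the support of ${}^\sigma\xi$ is a lower part of $\Gamma$, while that of $\xi$ contains the top letter of $\Gamma$ or of ${}^\sigma\Gamma$. Therefore $j=a$ and ${}^\sigma\xi=\st(\Gamma)$. Lemma \ref{lem-key} then shows that $V_{(2a,n-2a)}$ has a subquotient whose first support is $\Gamma+{}^\sigma\Gamma$. This support is $\Delta$ or $2\Delta$, so we are done if $n>2a$.

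It remains to exclude the case $j=a$ and $n=2a$. Here $\tau=\st(\Gamma)\times\st(\Gamma)$, and $Q$ is an extension of $\st(\Gamma)\otimes\st(\Gamma)$ by itself. The map in Lemma \ref{lem-key} is defined on all of $\Sc_n$, so $Q$ is a quotient of $\mathcal G_a$. Thus $\diag(\varpi1_a,\varpi^{-1}1_a)$ acts trivially on $Q$. Together with the centre of $G_n$, this element generates a cocompact subgroup of the centre of $M_{(a,a)}$. It follows that $Q$ has a central character, which we may assume to be unitary after a twist. By Casselman's Criterion \cite[Theorem 4.4.6]{Cas}, $Q$ is square integrable, hence unitary and semisimple. Frobenius reciprocity gives $\dim\Hom(\tau,\tau)=2$, which contradicts the irreducibility of $\tau$.
\end{proof}

\begin{prop}\label{prop-sees}
Every period $\Lambda$ of $\tau=L(\m)$ sees the word of every laminar arrangement of $\m$.
\end{prop}

\begin{proof}
List the distinct members of $\m$ in an order compatible with $<$, and let all the copies of each member follow one another. This gives a laminar arrangement. Its word is seen by $\Lambda$, by Corollary \ref{cor-cut}, Lemma \ref{lem-iso}, Lemma \ref{lem-trans}(2) and induction on the number of distinct members.

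By Lemma \ref{lem-connect}, it now suffices to consider two adjacent laminar arrangements, with words $(w,c,w_\Gamma,w')$ and $(w,w_\Gamma,c,w')$, and to show that $\Lambda$ sees both if it sees one. By Lemma \ref{lem-trans}(1), $\Lambda$ then sees $\dd=(w,\{c\}+\Gamma,w')$.

We claim that in every irreducible subquotient of $\rr_\dd\tau$, the factor with support $\{c\}+\Gamma$ is $L(\{c\}+\Gamma)=D(\{c\})\times D(\Gamma)$. If $\Gamma$ is a letter on another line, then no other irreducible representation has this support. Otherwise, fix one of the (one or two) lines over $E$ that make up the line of $c$, and consider only the letters on it. Take a distribution that contributes to $\rr_\dd I(\m)$, and let $\mathfrak n$ be the multisegment that it puts in the block $\{c\}+\Gamma$. The letter $c$ occurs twice in $\mathfrak n$ and $\nu c$ occurs once, so some member of $\mathfrak n$ has top letter $c$. Put this letter first, followed by the other letters of $\mathfrak n$ in decreasing order. This refines the distribution to an arrangement with word $(w,c,w_\Gamma,w')$. By Lemma \ref{lem-rigid}, the letters in the position of $w_\Gamma$ form one whole member. Thus $\mathfrak n=\{c\}+\Gamma$, and the claim follows from Lemma \ref{lem-geom}.

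The segments $\{c\}$ and $\Gamma$ are incomparable for $\le$, so Corollary \ref{cor-cut} applies to them in both orders. With Lemmas \ref{lem-iso} and \ref{lem-trans}(2), it shows that every period of $L(\{c\}+\Gamma)$ sees both $(c,w_\Gamma)$ and $(w_\Gamma,c)$. To finish, apply Lemma \ref{lem-trans}(2) to an irreducible quotient of $V_\dd$.
\end{proof}

\begin{prop}\label{prop-rate}
Let $\tau'=L(\m')$ be an irreducible representation of $G_n'$, and let $\Lambda$ be any period of $\tau=\bc(\tau')$. For all $k\in\N^{n-1}$,
\[
R_\Lambda(k)=R_{\tau'}(k)=\delta(k)^{1/2}q^{-2\gamma_{\m'}(k)}.
\]
\end{prop}

\begin{proof}
Write $\tau=L(\m)$. The arrangements of $\m'$ and of $\m$ correspond bijectively, with the same degrees and exponents, so $\gamma_\m=\gamma_{\m'}$. On an irreducible representation of $M_{\alpha(k)}$ whose supports are given by a $k$-compatible arrangement of cost $\gamma$, the element $s^k$ acts by a scalar of modulus $q^{-2\gamma}$. The same holds for $s^{2k}$ over $F$.

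Every eigenvalue of $s^k$ on $V_{\alpha(k)}$ occurs on an irreducible quotient. By Lemma \ref{lem-trans}(2) and Proposition \ref{prop-gal}, the supports $d_1,\dots,d_l$ of this quotient are Galois stable. They come from a distribution of $\m$, viewed as a multisegment over $E$. Keeping only one line from each pair of conjugate lines, we obtain a distribution of the multisegment of orbits with the same supports $d_i$. It refines to a $k$-compatible arrangement. Hence $R_\Lambda(k)\le\delta(k)^{1/2}q^{-2\gamma_\m(k)}$.

If $\gamma_\m(k)$ is finite, then by Lemma \ref{lem-opt} it is the cost of a laminar arrangement. Proposition \ref{prop-sees} and Lemma \ref{lem-trans}(1) give the opposite inequality.

For $\tau'$, the upper bound follows from Lemma \ref{lem-geom}. For the lower bound we need $\rr_w\tau'\ne0$ for the word $w$ of every laminar arrangement of $\m'$. For the first arrangement in the proof of Proposition \ref{prop-sees}, this follows from $\tau'\subset I(\m')$ by Frobenius reciprocity. It passes to adjacent arrangements, because the claim in that proof holds equally over $F$, and both $(c,w_\Gamma)$ and $(w_\Gamma,c)$ occur in the Jacquet modules of $c\times\st(\Gamma)$. We conclude by Lemmas \ref{lem-connect} and \ref{lem-opt}.
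\end{proof}

\subsection{The comparison theorem}
Let $\pi'$ be an irreducible representation of $G_n'$. From now on $\tau'=\wt\pi'=L(\m')$ and $\gamma=\gamma_{\m'}$. Let $\mu_1\ge\dots\ge\mu_n$ be the Langlands exponents of $\pi'$. Thus the numbers $-\mu_i$ are the mean exponents of the members of $\m'$, each repeated according to the degree of the member. Put $S_i=\mu_1+\dots+\mu_i$. List the members by increasing mean exponent, and call $0\le i\le n$ a \emph{break} if it is the total degree of an initial part of the list. The function $i\mapsto S_i$ is linear between consecutive breaks. A nonempty proper upper part of a segment has a larger mean exponent than the segment. Hence, for $0<i<n$,
\begin{equation}\label{eq-break}
\gamma(\epsilon_i)\ge-S_i,\quad\text{with equality if $i$ is a break.}
\end{equation}

\begin{thm}\label{thm-main}
Fix any embedding of $\pi=\bc(\pi')$ in $C^\infty(X)$. Let $\mathcal R$ be its image, and let $\mathcal C$ be the set of matrix coefficients of $\pi'$.
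\begin{enumerate}
\item On $T$ we have $\mathcal R\prec_d\mathcal C$ and $\mathcal C\prec_d\mathcal R$ for some $d\ge0$. If $\pi'$ is essentially square integrable, then this holds with $d=0$.
\item Suppose that $\pi'$ has unitary central character, and let $0<p\le\infty$. Modulo the centre, the functions in $\mathcal R$ are $L^p$ (respectively, compactly supported) if and only if those in $\mathcal C$ are.
\end{enumerate}
\end{thm}

\begin{proof}
The embedding corresponds to a period $\Lambda$ of $\tau=\bc(\tau')$. By Proposition \ref{prop-rate}, we may write $R=R_\Lambda=R_{\tau'}$.

(1) Let $f$ lie in $\Fc_\Lambda$ or in $\Fc_{\tau'}$. In Lemma \ref{lem-growth}(1), a factor with $z_i=0$ vanishes unless $k_i=j_i$. Hence there are $c>0$ and a finite set $\Omega\subset\N^{n-1}$ such that
\[
|f(k)|\le c\,\Big(1+\sum_ik_i\Big)^d\sum_{j\in\Omega,\ k-j\in\N^{n-1}}R(k-j).
\]
Here $d$ depends only on the minimal polynomials of the operators $A(\epsilon_i)$, and $d=0$ if these operators are semisimple. By Lemma \ref{lem-growth} again, $R$ is bounded by a finite sum of moduli of functions from either of the two spaces. This gives the required bounds on each set $\{xs^{-2k}:k\in\N^{n-1}\}$, $x\in T$.

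The restrictions of $\mathcal R$ and $\mathcal C$ to $T$ are stable under permutations of the diagonal entries. Each of these functions is invariant under a compact open subgroup $T_0$ of $T$, and all of them transform by the same character under the scalars $\varpi^{2\Z}$. Up to permutations, $T$ is a finite union of sets $xT_0\varpi^{2\Z}\{s^{-2k}:k\in\N^{n-1}\}$. So the bounds extend to $T$.

If $\pi'$ is essentially square integrable, then $\m'$ is a single segment, and each $\rr_{(i,n-i)}\tau'$ is irreducible or zero. By Lemma \ref{lem-geom}, the same is true of the part of $\rr_{(i,n-i)}\tau$ with Galois stable supports, and this part contains $V_{(i,n-i)}$. So we may take $d=0$.

(2) For $p<\infty$ and for compact support, apply Proposition \ref{prop-crit}. Let $p=\infty$, and recall that $R(\epsilon_i)=q^{-i(n-i)-2\gamma(\epsilon_i)}$. If some $R(\epsilon_i)>1$, then both spaces $\Fc$ contain unbounded functions.

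Suppose that all $R(\epsilon_i)\le1$. By \eqref{eq-break}, we have $S_i\le i(n-i)/2$ at the breaks, and hence for all $i$ by concavity. If $R(\epsilon_i)=1$, then \eqref{eq-break} gives $S_i=i(n-i)/2$, and therefore
\[
\mu_i-\mu_{i+1}=2S_i-S_{i-1}-S_{i+1}\ge1.
\]
Over either field, only one distribution then contributes eigenvalues of modulus $1$ to $A(\epsilon_i)$. It is the one whose first block consists of the members of mean exponent at most $-\mu_i$. On the corresponding graded piece, $s_i$ acts by a scalar. So the eigenvalues of modulus $1$ are simple roots of the minimal polynomial of $A(\epsilon_i)$. By Lemma \ref{lem-growth}(1), both spaces $\Fc$ consist of bounded functions.
\end{proof}

\begin{cor}\label{cor-range}
In the situation of Theorem \ref{thm-main}(2), the following statements hold modulo the centre.
\begin{enumerate}
\item If $\pi'$ is supercuspidal, then the functions in $\mathcal R$ are compactly supported.
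\item If $\pi'=\st(m,\rho')$, with $m\ge2$ and $\rho'$ a supercuspidal representation of $G_r'$, then $\mathcal R\subset L^p$ if and only if $p>2r/(r+1)$. Moreover,
\[
R(k)=\begin{cases}\delta(k)^{(r+1)/(2r)}&\text{if $s^k$ is central in }M_{(r,\dots,r)},\\0&\text{otherwise.}\end{cases}
\]
\item If $\pi'$ is not square integrable, put
\[
\kappa=\max_{0<i<n}\frac{2S_i}{i(n-i)}\ge0.
\]
For $p<\infty$, we have $\mathcal R\subset L^p$ if and only if $p(1-\kappa)>2$. We have $\mathcal R\subset L^\infty$ if and only if $\kappa\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Propositions \ref{prop-crit} and \ref{prop-rate}, the condition for $p<\infty$ is
\[
p\Big(1+\frac{2\gamma(\epsilon_i)}{i(n-i)}\Big)>2\qquad\text{for all }0<i<n.
\]
In (1), every $\gamma(\epsilon_i)$ is infinite. In (2), there is only one arrangement. It is $k$-compatible exactly when $k_i=0$ for all $i$ not divisible by $r$, and then its cost is linear in $k$. For $i=hr$ we find
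\[
\gamma(\epsilon_i)=\frac{rh(m-h)}2=\frac{i(n-i)}{2r}.
\]
In (3), there is a break with $0<i<n$. By concavity of $i(n-i)$, the maximum that defines $\kappa$ is attained at such a break. Now use \eqref{eq-break}, and for $p=\infty$ the end of the preceding proof.
\end{proof}

\begin{cor}\label{cor-smith}
Let $\rho\ncong{}^\sigma\rho$ be a unitary supercuspidal representation of $G_r$, and let $m\ge2$. The nonzero relative matrix coefficients of $\st(m,\rho)\times{}^\sigma\st(m,\rho)$ are $L^p$ modulo the centre if and only if $p>4r/(2r+1)$.
\end{cor}

\begin{proof}
This representation is $\bc(\st(m,\rho'))$, with $\rho'$ supercuspidal of degree $2r$. By irreducibility, one nonzero function in $\mathcal R$ is $L^p$ if and only if all of them are. Apply Corollary \ref{cor-range}(2).
\end{proof}

For instance, if $\st(m,\rho)$ is a twist of the Steinberg representation, then the range is $p>4/3$ for every $m\ge2$.

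\begin{rmk}\label{rmk-log}
Let $\eta$ be the quadratic character of $F^\times$ attached to $E$. The representations $1\times1$ and $1\times\eta$ of $G_2'$ have the same base change, which has a period by \eqref{eq-closed} and Frobenius reciprocity. At $s_1^k$, the spherical function of the first has size $kq^{-k/2}$. The matrix coefficients of the second are $O(q^{-k/2})$, since its Jacquet module is semisimple. Hence Theorem \ref{thm-main}(1) cannot always hold with $d=0$.
\end{rmk}

\subsection{Exhaustion of the $L^p$ discrete spectrum}

\begin{thm}\label{thm-exhaust}
Let $0<p\le2$. An irreducible representation of $G_n$ with unitary central character can be realized in functions on $X$ that are $L^p$ modulo the centre if and only if it is $\bc(\st(m,\rho'))$, where $n=mr$, $\rho'$ is a unitary supercuspidal representation of $G_r'$, and either $m=1$ or $p>2r/(r+1)$. In particular, for $p\le1$ every such realization consists of functions with compact support modulo the centre.
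\end{thm}

\begin{proof}
By Proposition \ref{prop-gal} and Corollary \ref{cor-range}, it only remains to show that every $D(\Delta)$ has a period. Let $\Gamma$ be as in Section \ref{sec-bc}. By \eqref{eq-closed} and Frobenius reciprocity, the irreducible representation $\st({}^\sigma\Gamma)\times\st(\Gamma)$ has a period. If $\Gamma\ne{}^\sigma\Gamma$, we are done. Otherwise this period sees $(\Gamma,\Gamma)$, by Lemmas \ref{lem-iso} and \ref{lem-trans}(1). Then $\st(\Gamma)$ has a period by Lemma \ref{lem-trans}(2).
\end{proof}

\section{Technical lemmas}\label{sec-technical}
The lemmas in this section are purely combinatorial and hold in any alphabet. The bilinear form in the first proof is the Euler form of a quiver of type $A$.

\begin{lem}\label{lem-overlap}
Let $\m_1$ and $\m_2$ be multisegments having no members $\Delta_i$ of $\m_i$ with $\Delta_2<\Delta_1$. Choose a lower part of each member of $\m_1$ and an upper part of each member of $\m_2$. Suppose that the two families have the same support. Then every nonempty chosen part is a whole member, and the two families are equal as multisegments. In particular, both are empty if $\m_1$ and $\m_2$ have no common member.
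\end{lem}

\begin{proof}
For finitely supported real functions on the alphabet, put
\[
(d,d')=\sum_cd(c)\big(d'(c)-d'(\nu c)\big).
\]
Then $(d,d)=\frac12\sum_c(d(c)-d(\nu c))^2$ is positive for $d\ne0$. For segments $A=[a,b]$ and $A'$ on the same line,
\[
(\mathbf 1_A,\mathbf 1_{A'})=\mathbf 1_{A'}(a)-\mathbf 1_{A'}(b+1),
\]
which is positive only if $A'\le A$. Suppose that the common support is nonzero. Then there are chosen parts $A\subset\Delta_1$ and $A'\subset\Delta_2$ with $A'\le A$. We get $\Delta_2\le A'\le A\le\Delta_1$, so these four segments are equal. Remove $\Delta_1$ and $\Delta_2$, and repeat.
\end{proof}

\begin{lem}\label{lem-opt}
If $\gamma_\m(k)$ is finite, then it is the cost of a $k$-compatible laminar arrangement.
\end{lem}

\begin{proof}
Take an arrangement of least cost, and consider all arrangements that have, in each position, a letter from the same line as it does. They are $k$-compatible, with the same $y_i$. Replace $y_i$ by $y_i-i\varepsilon$ in \eqref{eq-cost}, and choose among them one that minimizes the new cost. For small $\varepsilon>0$ it also minimizes the old cost. We show that it is laminar.

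Let $\Delta=[a,b]$ and $\Delta'=[a',b']$ be two members on one line. We are free to rearrange their letters within the positions that they occupy, and we ignore all other letters. The new weights are strictly decreasing. So, by Abel summation, the cost is a constant plus a combination with positive coefficients of the proper partial sums of the word, regarded as a sequence of integers.

Suppose that $\Delta\le\Delta'$. We claim that $(w_\Delta,w_{\Delta'})$ minimizes every partial sum. Take the top $t$ letters of $\Delta$ and the top $t'$ letters of $\Delta'$, and put $h=\min(|\Delta|-t,t')$. Replace the last $h$ letters taken from $\Delta'$ by the next $h$ letters of $\Delta$. This exchanges one interval of $h$ integers for another. If $h=t'$, the top of the new interval is $b-t\le b'$. If $h=|\Delta|-t$, its bottom is $a\le a'$. In both cases the sum does not increase, which proves the claim.

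Hence any minimizer has the word $(w_\Delta,w_{\Delta'})$. In this word, the letters $b-1,\dots,a$ that follow the first letter are smaller than both $b$ and $b'$. So they belong to the same member as the first letter. If this member is $\Delta'$, then $b'=b$ and $a'\le a$, so $\Delta'=\Delta$. This proves (a). It also shows that for $\Delta<\Delta'$ the minimizer is unique.

Suppose that $\Delta'\Subset\Delta$ and that (b) fails. Let $A=[c,b]$ be the first maximal run of letters of $\Delta$. It is followed by a run $A'=[u,v]\subset\Delta'$, and then by the letter $c-1$ of $\Delta$. If $u>c-1$, then exchanging the neighbouring letters $u$ and $c-1$ lowers the cost. Otherwise $u<c$ and $v<b$, so $A'<A$. By the previous case, exchanging the runs $A$ and $A'$ lowers the cost. Both cases are impossible, which proves (b).
\end{proof}

Definition \ref{defn-laminar} has the following immediate consequence, for two members on the same line in a laminar arrangement:
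\begin{equation}\label{eq-between}
\text{if a letter of $\Gamma$ comes between two letters of $\Delta$, then }\Delta\Subset\Gamma.
\end{equation}

\begin{lem}\label{lem-rigid}
An arrangement that has the same word as a laminar arrangement differs from it only by a permutation of equal members.
\end{lem}

\begin{proof}
We may assume that there is only one line, and we use induction on the number of letters. In the laminar arrangement, let $\Delta$ be the member that contains the first letter. Let $I$ be the interval of positions from the first to the last letter of $\Delta$. By \eqref{eq-between}, any other member $\Gamma$ that meets $I$ satisfies $\Delta\Subset\Gamma$. By (b), such a member lies entirely in $I$.

Suppose that $I$ contains all positions. Then $\Delta$ is the only member with its top letter, so both arrangements begin with this letter of $\Delta$. Deleting it leaves a laminar arrangement, and we apply the induction hypothesis.

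Otherwise write $\m=\m_1+\m_2$, where $\m_1$ consists of the members in $I$. By (a), these multisegments satisfy the hypothesis of Lemma \ref{lem-overlap}. In the other arrangement, the letters of $\m_1$ outside $I$ form lower parts and the letters of $\m_2$ inside $I$ form upper parts. The two families have the same support. By Lemma \ref{lem-overlap}, after a permutation of equal members, $I$ is filled by $\m_1$ in both arrangements. Apply the induction hypothesis to $\m_1$ and to $\m_2$.
\end{proof}

\begin{lem}\label{lem-connect}
Up to permutations of equal members, any two laminar arrangements of $\m$ are joined by a chain of adjacent laminar arrangements.
\end{lem}

\begin{proof}
By exchanging neighbouring letters on different lines, we can separate the lines and put them in any order. So assume that there is only one line. Call a member \emph{unbroken} if its letters occupy consecutive positions.

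Let $\Delta$ be a broken member of maximal length. By \eqref{eq-between}, any member $\Gamma$ that interrupts $\Delta$ satisfies $\Delta\Subset\Gamma$, and so it is unbroken. Hence some letter of $\Delta$, other than the first, immediately follows such a $\Gamma$. Move this letter to the left of $\Gamma$. Only the relative position of $\Delta$ and $\Gamma$ changes, and no unbroken member becomes broken. So the result is laminar. After finitely many such moves $\Delta$ is unbroken. Continuing in this way, we make all the members unbroken.

The laminar arrangements with unbroken members are the orderings of the members that are compatible with $<$. Any two of these are joined by transpositions of neighbouring members that are not related by $<$. Two such members are either equal or related by $\Subset$. In the second case, we move the letters of the smaller member past the larger member one at a time. All the intermediate arrangements are laminar.
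\end{proof}

\end{document}
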